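# Limits of extended ΛCDM: vortical ghosts, loss of hyperbolicity and a causal completion for non-minimally coupled dark matter fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which curvature couplings of a dark matter fluid, in the class introduced by Bettoni, Liberati and Sindoni, give a ghost-free hyperbolic theory. Only minimal coupling does. A coupling to the Ricci tensor turns short vortical modes into ghosts, and the energy of these modes has a pole at a finite wavenumber. When the pole moves with the cosmic expansion, no compactly supported dark matter vorticity has a linear evolution in any Sobolev space. We then compute the characteristic polynomial on arbitrary backgrounds. For generic couplings, and for a pure coupling to the Ricci scalar, a rotating flow has non-real characteristic roots on every spacelike hypersurface. Finally, we construct a causal, ghost-free and locally well-posed theory with the same Newtonian dynamics, whenever the gradient energy of that dynamics is non-negative.

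## 1 Introduction

Cold dark matter describes the large scale universe very well. Inside galaxies the picture is less settled, and the shapes of halos and their correlations with baryons have motivated many extensions of the standard model. One proposal keeps dark matter but changes the way it interacts with geometry [1].

Bettoni, Liberati and Sindoni [2] formulated this idea for a perfect fluid. They identified the two couplings linear in the curvature, derived the field equations, and found that density gradients source the Poisson equation. They left the general stability analysis open. The fluid equations and cosmological perturbations were developed further in [3]. The modified Poisson equation has been compared with galaxies [4] and clusters [5], and the coupling to the Einstein tensor has been used to build accelerating and bouncing cosmologies [6, 7].

The closest work to ours is that of Silveravalle, Lapi, Benetti and Liberati [7], who solve the linear perturbation equations for dust coupled to the Einstein tensor. For that model, the denominator on which our first argument rests can be read from their eq. (3.28), and we claim no priority for this special case. Ballesteros [8] studied two-derivative fluid actions as effective theories, to be used below a cutoff. Instabilities of related curvature couplings, with scalar or vector fields as matter, were found in [9].

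Here we treat the whole class, to all orders in the couplings. We obtain the action and energy of the vortical modes, prove that their evolution breaks down, and find the characteristics on arbitrary backgrounds. Together these results classify the theories of [2]. We also show that their Newtonian dynamics can be kept in a consistent relativistic theory.

Section 2 fixes the model. Section 3 treats vortical perturbations, and section 4 treats arbitrary backgrounds and gives the classification. Section 5 constructs the causal theory, and section 6 collects our conclusions. The principal symbol is computed in the appendix.

## 2 Curvature couplings for a dark matter fluid

We use signature $(-+++)$, $c=1$ and $\kappa=8\pi G$. The dark fluid has number density $n$ and four-velocity $u^\mu$. Its current $J^\mu=\sqrt{-g}\,nu^\mu$ is conserved and is varied by displacing the flow lines [10]. The action of [2] is

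$$
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,\mathcal L+S_m,\qquad 
\mathcal L=F(n)R+\xi(n)Q-2\kappa\rho(n),\qquad Q=R_{\mu\nu}u^\mu u^\nu . \tag{2.1}
$$

The coupling constants are absorbed in $F$ and $\xi$, which are smooth for $n>0$. The action $S_m$ contains minimally coupled barotropic fluids, labelled by $A$, with $\rho_A+p_A>0$, and possibly a cosmological constant. We define

$$
B=F-\xi,\qquad f=nF',\qquad \gamma=n(2F-\xi)'. \tag{2.2}
$$

The coupling to the Einstein tensor is the case $\gamma\equiv0$.

Consider a transverse traceless perturbation $g_{ij}=a^2(e^h)_{ij}$ of a flat Friedmann–Lemaître–Robertson–Walker (FLRW) metric. It leaves $n$ unchanged. It adds $\frac14[\dot h_{ij}^2-a^{-2}(\partial h_{ij})^2]$ to $R$, up to a divergence, and $-\frac14\dot h_{ij}^2$ to $Q$. Hence

$$
S_T=\frac1{8\kappa}\int dt\,d^3x\,a^3\left[B\dot h_{ij}^2-\frac{F}{a^2}(\partial h_{ij})^2\right], \tag{2.3}
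$$

and gravitational waves are stable for $F,B>0$.

We shall twice need a standard form of the Euler equations. Let a minimally coupled fluid have energy density $\mathcal E(r,\chi)$, where $r$ is its conserved density and $\chi$ is a scalar field. Put $\lambda=\partial_r\mathcal E>0$ and $\ell=\ln\lambda$, and let $1/\vartheta=r\,\partial_r\ell$ be the squared sound speed. The equations $\nabla_\mu(ru^\mu)=0$ and $u^\mu\nabla_{[\mu}(\lambda u_{\nu]})=0$ become

$$
\vartheta\,u^\mu\nabla_\mu\ell+\nabla_\mu u^\mu=\mathcal S,\qquad 
u^\nu\nabla_\nu u_\mu+(\delta_\mu^\nu+u_\mu u^\nu)\nabla_\nu\ell=0, \tag{2.4}
$$

where $\mathcal S=\vartheta\,(\partial_\chi\ell)\,u^\mu\nabla_\mu\chi$ contains no derivative of $\ell$ or $u$.

For a covector $q$, write $\omega=u^\mu q_\mu$, let $\mathbf k$ be its projection orthogonal to $u$, and put $k^2=\mathbf k\cdot\mathbf k$. In an orthonormal rest frame, the symbol of (2.4) and its determinant are

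$$
\begin{pmatrix}\vartheta\omega&\mathbf k^{T}\\ \mathbf k&\omega\,\mathbb 1_3\end{pmatrix},
\qquad \omega^2(\vartheta\omega^2-k^2). \tag{2.5}
$$

## 3 Vortical perturbations of a homogeneous universe

In this section $\mathcal L$ may be any smooth function of $(n,R,Q)$, with $F=\partial_R\mathcal L$ and $\xi=\partial_Q\mathcal L$ evaluated on the background. This includes $f(R,T,R_{\mu\nu}T^{\mu\nu})$ gravity [11] for a single fluid treated variationally, since $R_{\mu\nu}T^{\mu\nu}=(\rho+p)Q+pR$. Dependence on a uniform specific entropy changes nothing.

### 3.1 Action and equations of motion

Vector perturbations of a flat FLRW solution can be written as

$$
ds^2=-dt^2+a^2(d\mathbf x+\mathbf N\,dt)^2,\qquad J^\mu=\bar n a^3(1,\mathbf V),\qquad \nabla\cdot\mathbf N=\nabla\cdot\mathbf V=0 . \tag{3.1}
$$

The gauge is completely fixed for nonzero wavenumber, and the current is exactly conserved. In terms of the fluid displacement, $\mathbf V=\dot{\boldsymbol\pi}$ at first order. The velocity relative to the slices is $a\mathbf U$, with $\mathbf U=\mathbf V+\mathbf N$. The curl of $\mathbf U$ gives the gauge-invariant vorticity.

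The extrinsic curvature is $H\delta_{ij}-\sigma_{ij}$, with $\sigma_{ij}=\partial_{(i}N_{j)}$ and $H=\dot a/a$. Denote the normal direction by $\perp$. The Gauss–Codazzi relations give

$$
R=\bar R+\sigma_{ij}\sigma_{ij},\qquad 
R_{\perp\perp}=-3(\dot H+H^2)-\sigma_{ij}\sigma_{ij},\qquad 
R_{\perp i}=-\tfrac12\nabla^2N_i ,
$$

while $R_{ij}=(\dot H+3H^2)a^2\delta_{ij}$ on the background. The four-velocity is $u=(1-a^2U^2)^{-1/2}(e_\perp+U^i\partial_i)$. To second order we therefore have

$$
\delta n=-\tfrac12\bar n a^2U^2,\qquad \delta R=\sigma_{ij}\sigma_{ij},\qquad 
\delta Q=-\sigma_{ij}\sigma_{ij}-\mathbf U\cdot\nabla^2\mathbf N-2\dot Ha^2U^2 . \tag{3.2}
$$

None of these has a first-order part, so only first derivatives of $\mathcal L$ enter the quadratic action. Define

$$
\mu=-\tfrac12 n\,\partial_n\mathcal L-2\xi\dot H , \tag{3.3}
$$

which equals $\kappa(\rho+p)$ for minimal coupling. Using $\int\sigma_{ij}\sigma_{ij}=\frac12\int(\partial_iN_j)^2$, we find for a real mode of comoving wavenumber $k$

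$$
2\kappa L_V=a^3\Big[\tfrac12Bk^2N^2+\xi k^2\,\mathbf U\cdot\mathbf N+\mu a^2U^2+\kappa a^2\sum_A(\rho_A+p_A)U_A^2\Big]. \tag{3.4}
$$

Here $\mathbf U_A=\mathbf V_A+\mathbf N$ describes the other fluids.

The displacements are cyclic coordinates. Their equations state that

$$
\mathbf P=a^3(\xi k^2\mathbf N+2\mu a^2\mathbf U),\qquad \mathbf P_A=2\kappa a^5(\rho_A+p_A)\mathbf U_A \tag{3.5}
$$

are constant. Varying $\mathbf N$ at fixed $\mathbf V$ and $\mathbf V_A$ gives the momentum constraint

$$
a^3k^2(B\mathbf N+\xi\mathbf U)=-\mathbf P-\sum_A\mathbf P_A . \tag{3.6}
$$

Multiply the first of (3.5) by $B$ and subtract $\xi$ times (3.6). The result is

$$
a^3\Delta\,\mathbf U=F\mathbf P+\xi\sum_A\mathbf P_A,\qquad 
\Delta(t,k)=2\mu Ba^2-\xi^2k^2 . \tag{3.7}
$$

If $\mathbf P_A=0$, we also find $a^3k^2\Delta\,\mathbf N=-(\xi k^2+2\mu a^2)\mathbf P$. The Lagrangian is a quadratic form, stationary in $\mathbf N$, so the Hamiltonian is $\mathbf P\cdot\mathbf V/4\kappa$. With $\mathbf V=\mathbf U-\mathbf N$, it equals

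$$
E=\frac{P^2}{4\kappa a^3k^2}\;\frac{(F+\xi)k^2+2\mu a^2}{\Delta}. \tag{3.8}
$$

As usual, we call a mode a ghost when this kinetic energy is negative.

### 3.2 Ghosts and breakdown of the evolution

The coefficient of $k^2$ in $\Delta$ is minus a square, so no choice of sign for the coupling can change it. When $\mu B>0$ and $\xi\ne0$, $\Delta$ vanishes at

$$
k_*(t)=\frac{a\sqrt{2\mu B}}{|\xi|}. \tag{3.9}
$$

**Theorem 1.** *Consider a flat FLRW solution.*

*(i) At any time when $0<|\xi|<F$, all vortical modes with sufficiently large $k$ are ghosts.*

*Suppose now that $B>0$, $\mu>0$ and $F\xi\neq0$ on an interval $I=[t_0,t_1]$.*

*(ii) The energy has a pole at $k_*$ and is negative just above it. If $F+\xi\ge0$, it is negative for all $k>k_*$.*

*(iii) Let $k_*$ be non-constant on $I$. Take $\mathbf U_A(t_0)=0$ and any nonzero, smooth, compactly supported, divergence-free $\mathbf U(t_0)$ on $\mathbb R^3$. For no real $s$ do the linearized equations have a solution with $\mathbf U(t)\in H^s$ for all $t\in I$.*

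*(iv) On a three-torus, let a nonzero lattice vector satisfy $|\mathbf k|=k_*(t_*)$ for some $t_*\in I$, and let $m$ be the order of the field equations. There is a constant $C$ such that every smooth solution of the full nonlinear equations, at sufficiently small distance $d$ from the background in $C^m(I\times\mathbb T^3)$, obeys*

$$
\Big|F(t_*)\,\mathbf P_{\mathbf k}(t_0)+\xi(t_*)\sum_A\mathbf P_{A,\mathbf k}(t_0)\Big|\le Cd^2 . \tag{3.10}
$$

*Here the momenta are the linear expressions (3.5), evaluated on the deviation from the background.*

*Proof.* (i) As $k\to\infty$, the second fraction in (3.8) tends to $-(F+\xi)/\xi^2<0$.

(ii) Since $B(F+\xi)+\xi^2=F^2$, the numerator of that fraction equals $F^2k_*^2/B>0$ at $k=k_*$. The denominator changes from positive to negative there. If $F+\xi\ge0$, the numerator is positive for every $k$.

(iii) By (3.7), the Fourier transform of $\mathbf P$ is $\hat{\mathbf P}=a^3\Delta\hat{\mathbf U}/F$, evaluated at $t_0$. This is an entire function of $\mathbf k$, and it is not identically zero. It therefore cannot vanish on an open shell.

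The spheres $|\mathbf k|=k_*(t)$ sweep out such a shell. So for some $t\in I$, $\hat{\mathbf P}$ is nonzero at a point of the corresponding sphere. Near that point, (3.7) makes $|\hat{\mathbf U}(t)|$ comparable to $\big||\mathbf k|-k_*(t)\big|^{-1}$, which is not locally square integrable. Every element of $H^s$ has a locally square integrable Fourier transform, so $\mathbf U(t)\notin H^s$.

(iv) By Taylor's theorem, the deviation satisfies the linearized equations with a source bounded by a constant times $d^2$. Project on the vector harmonics with wave vector $\mathbf k$. The linearized equations do not mix helicities and are gauge invariant. Hence $\dot{\mathbf P}_{\mathbf k}$, $\dot{\mathbf P}_{A,\mathbf k}$ and the error in (3.6) are all $O(d^2)$. It follows that (3.7) holds up to $O(d^2)$ with the momenta taken at $t_0$. Its left-hand side vanishes at $t_*$. ∎

Part (iii) cannot be avoided by allowing a loss of derivatives. Part (iv) shows that the effect leaves a trace in the exact theory. If the left-hand side of (3.10) is $\epsilon$, the solution must either break down or move a distance of at least order $\sqrt\epsilon$ from the background.

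### 3.3 The coupling to the Einstein tensor

The model of [6, 7] adds $-L^2G_{\mu\nu}T^{\mu\nu}$ to the Lagrangian of dust. With $X=\kappa L^2\rho$, it has $F=1-X$, $\xi=-2X$ and $B=1+X$. Equations (3.3) and (3.7) give

$$
\Delta=2\kappa\rho a^2(1+X)\left[1+L^2(3H^2+4\dot H)-\frac{2X}{1+X}\frac{L^2k^2}{a^2}\right]. \tag{3.11}
$$

In conformal time the bracket is exactly the denominator in eq. (3.28) of [7]. That equation was obtained from the field equations, so it provides an independent check of (3.4).

The flat background obeys $3(1+X)H^2=\kappa\rho_{\rm tot}$ [7]. At early times radiation dominates and $X\gg1$, so $H^2\propto1/a$ and $\dot H\simeq-H^2/2$. The bracket is then approximately $L^2(H^2-2k^2/a^2)$, which is negative as $a\to0$ for every $k>0$. At late times it tends to a positive constant.

Thus *every* vortical mode meets a zero of $\Delta$, where its amplitude diverges for generic data. During the accelerated phase this happens at $k\simeq aH/\sqrt2$, that is, at horizon crossing. The same holds in the contracting solution, since (3.11) is invariant under time reversal.

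For $X\ll1$ and $LH\ll1$, the pole lies at $k_*/a\simeq1/(L\sqrt{2X})$. It can then be excluded by a cutoff of order $1/L$, in the spirit of [8]. In the accelerated phase, a cutoff that excludes it also excludes all subhorizon modes.

## 4 Characteristics on arbitrary backgrounds

We return to the action (2.1) and drop all symmetry assumptions. A covector $\nu$ is a hyperbolic direction for a characteristic polynomial $\mathcal D$ if $\mathcal D(\nu)\ne0$ and the roots $\tau$ of $\mathcal D(q+\tau\nu)$ are real for all real $q$.

### 4.1 Coupling to the Ricci tensor

Label the flow lines by $x^i$ and let $t$ be proper time along them. Then $u=\partial_t$ and $g_{tt}=-1$, and the labels can be normalized so that $n=(-g)^{-1/2}$. The $ti$ and $ij$ metric equations form a quasilinear second-order system for the nine functions $g_{ti},g_{ij}$. The $tt$ equation is a constraint, and the dark Euler equation follows from the Bianchi identity.

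The appendix shows that, up to a nonzero constant and the usual factors for the other fluids, the characteristic polynomial is

$$
\mathcal D=\xi^4\gamma\;\omega^6k^6\,(B\omega^2-Fk^2)^2\,\big[(8F\xi+3B\gamma)\,\omega^2-F(8f-\gamma)\,k^2\big]. \tag{4.1}
$$

It depends only on $g$, $u$ and $n$ at the point considered. We call the coupling *regular* at that density if (4.1) is not the zero polynomial. The Einstein tensor coupling is not regular, but it is covered by Theorem 1.

### 4.2 Coupling to the Ricci scalar

If $\xi\equiv0$, (4.1) vanishes and other variables are needed. Assume $F>0$ and $F'\neq0$. Introduce a scalar $\chi$ and a multiplier $\lambda$, and use the equivalent action

$$
S=\int d^4x\sqrt{-g}\left[\frac{F(\chi)R}{2\kappa}-\rho(\chi)-\lambda(n-\chi)\right]+S_m .
$$

Varying $\lambda$ and $\chi$ gives $\chi=n$ and $\lambda=\rho'-F'R/2\kappa$. On FLRW we have $\mu=\kappa n\lambda$, so positive inertia means $\lambda>0$. The metric equation is

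$$
FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=\kappa\big[n\lambda\,u_\mu u_\nu+(n\lambda-\rho)g_{\mu\nu}+T^m_{\mu\nu}\big]. \tag{4.2}
$$

Using its trace, the relation between $\lambda$ and $R$ is equivalent to

$$
3\Box F=\kappa\left[\frac{2F}{F'}(\rho'-\lambda)+3n\lambda-4\rho+T^m\right]. \tag{4.3}
$$

The fluid obeys $\nabla_\mu(nu^\mu)=0$ and $u^\mu\nabla_{[\mu}(\lambda u_{\nu]})=0$.

Now set $\tilde g=Fg$, $\tilde u^\mu=F^{-1/2}u^\mu$ and $\ell=\ln(\lambda F^{-1/2})$. In harmonic gauge, (4.2) and (4.3) are wave equations for $\tilde g$ and $\ln F$. Their sources contain no derivatives of $\ell$ or $\tilde u$. The fluid equations take the form (2.4) with

$$
\vartheta=0,\qquad \mathcal S=-\tilde u^\mu\partial_\mu\ln(nF^{-3/2}),
$$

where $n$ is a function of $F$.

Treating the first derivatives of $\tilde g$ and $F$ as unknowns gives a first-order system with block-diagonal symbol. By (2.5), the dark fluid block has determinant $-\omega^2k^2$. The theory is thus Einstein gravity with a scalar field and a fluid of infinite sound speed.

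### 4.3 Classification

**Theorem 2.** *At a point of any solution with $F,B>0$, suppose that either*

*(a) the coupling is regular, or*

*(b) $\xi$ vanishes in a neighbourhood of that density, $F'\ne0$ and $\lambda>0$.*

*Then the characteristic polynomial has no hyperbolic direction. If the vorticity is nonzero at the point, every spacelike hypersurface through it has non-real characteristic roots at points arbitrarily close to it.*

*Proof.* In both cases $k^2$ divides the polynomial. If $\nu_\mu\propto u_\mu$, then $\nu$ is characteristic. Otherwise its projection $\boldsymbol\nu$ orthogonal to $u$ is nonzero. Choose $q$ with a nonzero projection $\mathbf q$ perpendicular to $\boldsymbol\nu$. Then

$$
k^2(q+\tau\nu)=|\mathbf q|^2+\tau^2|\boldsymbol\nu|^2
$$

has the roots $\tau=\pm i|\mathbf q|/|\boldsymbol\nu|$.

Suppose a hypersurface is orthogonal to $u$ on an open subset. The pullback of the one-form $u_\mu dx^\mu$ vanishes there, and so does the pullback of its exterior derivative. The latter is the vorticity. Hence, near a point of nonzero vorticity, the normal differs from $u$ on a dense set. ∎

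These roots are not produced by the gauge choice. For timelike $\nu$ they have $\omega\ne0$ and $q_\mu q^\mu=-\omega^2\neq0$ at the complex covector. Residual gauge modes and constraint violations require $\omega=0$ in case (a), and $q_\mu q^\mu=0$ in case (b).

The Lax–Mizohata theorem [12] states that a non-characteristic Cauchy problem for a linear first-order system with smooth coefficients can be well posed in $C^\infty$ only if all characteristic roots are real. The linearized gauge-fixed equations fail this test. In other theories with instantaneous modes, one solves elliptic equations on a preferred foliation [13]. Here that foliation would have to be orthogonal to $u$, and a rotating flow has none.

**Corollary.** *Let $F\to1$ and $\xi\to0$ as $n\to0$, as required in [2]. Suppose that $F>0$ on $(0,n_{\max})$ and that a flat FLRW solution passes through all these densities. Assume that along this solution:*

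- *the energy (3.8) is finite and positive for all large $k$;*
- *the field equations have a hyperbolic direction.*

*Then $F\equiv1$ and $\xi\equiv0$ on $(0,n_{\max})$.*

*Proof.* If $\xi\not\equiv0$, the continuous function $|\xi|/F$ takes a value in $(0,1)$, and Theorem 1(i) gives a ghost. So $\xi\equiv0$. Positivity of (3.8) at large $k$ then gives $\mu>0$, hence $\lambda>0$. Theorem 2(b) now excludes $F'\neq0$. ∎

## 5 A causal theory with the same Newtonian limit

### 5.1 Newtonian limit

The Newtonian limit was studied in [2, 3]. We need it in Lagrangian form. Let $\varrho$ and $\varrho_b$ be the dark and baryonic mass densities, and write $\rho=\varrho+e_0(\varrho)$ and $F=1+\psi$. In this section a prime denotes a derivative with respect to mass density. The metric is

$$
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf x^2 .
$$

We count velocities and time derivatives as $O(\varepsilon)$. We count $\Phi$, $\Psi$, $\psi$, $\xi$, the densities times $\kappa$, and the specific internal energies as $O(\varepsilon^2)$. Then $R=2\nabla^2(2\Psi-\Phi)$ and $Q=\nabla^2\Phi$ at leading order. The gravitational Lagrangian is

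$$
\frac1\kappa\Big[(\nabla\Psi)^2-2\nabla\Phi\cdot\nabla\Psi+\psi\nabla^2(2\Psi-\Phi)+\tfrac12\xi\nabla^2\Phi\Big]-(\varrho+\varrho_b)\Phi .
$$

Substitute

$$
\Phi=\Phi_0+W,\qquad \Psi=\Psi_0+\tfrac12\psi-\tfrac14\xi,\qquad W=-\tfrac12\psi-\tfrac14\xi . \tag{5.1}
$$

The cross terms in the bracket cancel, and varying $\Psi_0$ gives $\Psi_0=\Phi_0$. Including the kinetic and internal energies, we obtain

$$
L_N=\tfrac12\varrho v^2+\tfrac12\varrho_bv_b^2-\frac{(\nabla\Phi_0)^2}{\kappa}-(\varrho+\varrho_b)(\Phi_0+W)-e_0-e_b-\tfrac12K|\nabla\varrho|^2, \tag{5.2}
$$

$$
K=\frac{(2\psi'-\xi')(6\psi'+\xi')}{8\kappa}. \tag{5.3}
$$

Baryons move in the potential $\Phi$, which obeys $\nabla^2\Phi=4\pi G(\varrho+\varrho_b)+\nabla^2W$. The Poisson equation displayed in [2] is the one obeyed by $\Psi$. With $e=e_0+\varrho W$, the dark fluid obeys

$$
(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\nabla\Big[\Phi_0+e'+\varrho_bW'-K\nabla^2\varrho-\tfrac12K'|\nabla\varrho|^2\Big]. \tag{5.4}
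$$

Where $K<0$, short waves have $\omega^2\simeq\varrho Kk^4<0$, so the Newtonian equations themselves have unbounded growth rates. We therefore assume $K\ge0$. This includes the Ricci scalar coupling, for which $K=3\psi'^2/2\kappa$, and the Einstein tensor coupling, for which $K=0$.

### 5.2 The relativistic theory

Section 4.2 traced the loss of hyperbolicity to the rigid constraint $n=\chi$. We replace it by the stiffest quadratic penalty allowed by causality. Penalty methods of this kind are known for nonrelativistic dispersive fluids [14]. Scalar–fluid actions appear in [15], relativistic capillary fluids in [16], and a baryonic metric depending on dark matter in [1].

Let $r$ be the conserved dark mass density and let $\chi>0$ be an independent scalar. Choose a smooth positive function $\mathcal K=K+\varepsilon^2K_1$, where $K_1>0$ is counted at the same order as $K$. Consider

$$
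S=\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{2\kappa}-\frac12\mathcal K(\chi)(\partial\chi)^2-r-\frac{(r-\chi)^2}{2\chi}-e(\chi)\right]+S_b\big[e^{2W(\chi)}\tilde g\big]. \tag{5.5}
$$

The baryons are a barotropic fluid with positive enthalpy and sound speed $0<c_b\le1$.

**Theorem 3.** *The theory (5.5) has positive kinetic terms, and gravitational waves travel at the speed of light. Take smooth data on a compact spacelike hypersurface, satisfying the Einstein constraints, with $r$, $\chi$ and the baryon density positive. Then there is a local solution, unique up to diffeomorphisms, which depends continuously on the data and propagates within the light cone. The formal Newtonian limit of the theory is (5.2).*

*Proof.* The field $\varphi=\int\sqrt{\mathcal K}\,d\chi$ is a canonical scalar. The dark fluid has

$$
\mathcal E=\frac{r^2+\chi^2}{2\chi}+e(\chi),
$$

so $\lambda=r/\chi>0$ and $\vartheta=1$. A conformal rescaling does not change the baryonic sound speed at fixed $\chi$, so the baryons have $\vartheta=c_b^{-2}\ge1$. The theory is therefore Einstein gravity with a canonical scalar and two fluids of positive enthalpy. The two metrics have the same light cones.

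In harmonic gauge, $\tilde g$ and $\varphi$ obey wave equations whose sources contain no derivatives of fluid variables. Each fluid obeys (2.4). For $\vartheta\ge1$, the symmetric matrix (2.5) is positive definite for every timelike covector with $\omega>0$. After the usual first-order reduction of the wave equations, the whole system is block diagonal and symmetric hyperbolic with respect to every spacelike hypersurface.

A quasilinear symmetric hyperbolic system with smooth coefficients in three space dimensions has a unique local solution in $H^s$ for $s>5/2$, depending continuously on the data [17]. Positivity for all timelike covectors gives the stated domain of dependence. The matter equations imply conservation of the total stress tensor. The harmonic constraints therefore obey a homogeneous wave equation and are preserved, and geometric uniqueness follows in the standard way [18].

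For the Newtonian limit, the equation of $\chi$ is

$$
\frac{r^2-\chi^2}{2\chi^2}=e'-W'\tilde T_b-\mathcal K\,\tilde\Box\chi-\tfrac12\mathcal K'(\partial\chi)^2 ,
$$

where $\tilde T_b\simeq-\varrho_b$ is the trace of the baryonic stress tensor. The right-hand side is $O(\varepsilon^2)$. Hence $\chi=r\,[1+O(\varepsilon^2)]$, and with $r=\varrho$ at leading order,

$$
\ln\lambda=e'+\varrho_bW'-K\nabla^2\varrho-\tfrac12K'|\nabla\varrho|^2+O(\varepsilon^4).
$$

The Newtonian potential of $\tilde g$ is $\Phi_0$, so the Euler equation (2.4) reduces to (5.4). The baryonic metric $e^{2W}\tilde g$ has potential $\Phi_0+W$. These are the equations of (5.2). ∎

**Rotation curves and lensing.** For $K\geq0$, any prediction of (5.2) for massive matter carries over to (5.5). This includes the term proportional to $\nabla^2\varrho$ in the Poisson equation. Lensing agrees only when $\xi=0$: the potential $(\Phi+\Psi)/2$ is $\Phi_0$ in (5.5) and $\Phi_0-\xi/4$ in (2.1).

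**Stability of particular states.** Well-posedness does not make every equilibrium stable. For example, take $K=e_0=0$ and constant $W'>0$. The Hessian of $(\varrho+\varrho_b)W+e_b$ is non-negative only if $c_b^2\ge\varrho_bW'/2$. Colder baryons are unstable already in (5.2), and this instability is inherited by (5.5).

**Condensates.** The choice $\xi=0$, $\psi=(\hbar/m)\sqrt{2\kappa\varrho/3}$ gives $K=\hbar^2/4m^2\varrho$. The last two terms in (5.4) then equal the quantum potential $-(\hbar^2/2m^2)\nabla^2\sqrt\varrho/\sqrt\varrho$. The link with Bose–Einstein condensation discussed in [2] thus appears at second order in the coupling.

## 6 Conclusions

We have examined the non-minimally coupled dark matter fluids of [2] without expanding in the couplings. The main results are the following.

- A coupling to the Ricci tensor makes short vortical modes ghosts and produces a pole at a finite wavenumber. A moving pole prevents linear evolution in every Sobolev space and forces anomalous growth in the exact theory. This also holds for Lagrangians nonlinear in $R$ and $Q$.
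- Regular couplings, and the pure coupling to the Ricci scalar, are not hyperbolic on any background satisfying the hypotheses of Theorem 2. When the fluid rotates, no choice of slicing avoids the non-real roots.
- Within the class, minimal coupling is the only ghost-free hyperbolic theory.
- Whenever $K\ge0$, the Newtonian dynamics of massive matter is also the limit of the causal, well-posed theory (5.5).

The negative results concern the field equations taken as they stand. They do not exclude their use as a perturbative expansion below a cutoff. Nor do they apply to scalar-field versions of the model [19], which have no vortical modes. The Newtonian limit in Theorem 3 is formal, and we have not proved convergence of solutions.

It remains open whether the lensing term of the Ricci tensor coupling has a causal completion. Equation (3.4) suggests a first step. Adding $b\,\varpi_{\mu\nu}\varpi^{\mu\nu}$ to $\mathcal L$, with $\varpi_{\mu\nu}$ the vorticity, replaces $\mu a^2$ by $\mu a^2+bk^2/2$. For $\mu,B>0$ and $b\ge\xi^2/B$, this removes the pole and the vortical ghost while preserving every irrotational solution. We have not shown that the resulting theory is hyperbolic.

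## A The principal symbol

In the coordinates of section 4.1, the coefficients of second derivatives depend only on the metric at the point, and not on the function $\rho$. The other fluids enter the metric equations undifferentiated, and their own equations contain only first derivatives of the metric. They therefore form separate blocks.

We may thus compute the symbol from the quadratic action around Minkowski space with constant $n$, which is a solution when $\rho\equiv0$. Take $\mathbf k$ along $z$, so that the helicities decouple. We drop nonzero numerical factors.

**Helicity two.** Equation (2.3) gives $(B\omega^2-Fk^2)^2$.

**Helicity one.** For each transverse direction $j$, write $g_{tj}=m$ and $g_{zj}=\partial_z\pi$. Transforming to (3.1) gives $U=m$ and $N=m-\dot\pi$. With $a=1$ and $\mu=0$, (3.4) becomes

$$
\tfrac12k^2\big[B\dot\pi^2-2Fm\dot\pi+(F+\xi)m^2\big].
$$

In the variables $(g_{zj},g_{tj})$, the determinant is $\omega^2k^2[B(F+\xi)-F^2]=-\xi^2\omega^2k^2$. The two polarizations give $\xi^4\omega^4k^4$.

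**Helicity zero.** Write

$$
ds^2=-dt^2+2\partial_z\beta\,dt\,dz+e^{2\zeta}(dx^2+dy^2)+e^{2\eta}dz^2 .
$$

The time coordinate $t-\beta$ removes the cross term at first order and introduces a lapse $1+\alpha$, with $\alpha=\dot\beta$. The flow is orthogonal to the new slices.

Let $\theta_{ij}$ be their extrinsic curvature, $\theta$ its trace, and $a^\mu$ the acceleration. Then

$$
R={}^{(3)}\!R+\theta_{ij}\theta^{ij}-\theta^2-2\nabla_\mu(a^\mu-\theta u^\mu),\qquad 
Q=\theta^2-\theta_{ij}\theta^{ij}+\nabla_\mu(a^\mu-\theta u^\mu).
$$

Integrating by parts and using $u^\mu\nabla_\mu n=-n\theta$, we replace $FR+\xi Q$ by

$$
F\,{}^{(3)}\!R+B(\theta_{ij}\theta^{ij}-\theta^2)+\gamma\theta^2+a^\mu\nabla_\mu(2F-\xi).
$$

The density contrast is $\delta=-2\zeta-\eta$. The spatial curvature is ${}^{(3)}\!R=-4\partial_l^2\zeta-6(\partial_l\zeta)^2$, where $dl=e^\eta dz$. The quadratic Lagrangian is therefore

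$$
B(6\dot\zeta^2+4\dot\zeta\dot\delta)+\gamma\dot\delta^2+2F(\partial_z\zeta)^2+4f\,\partial_z\delta\,\partial_z\zeta+\partial_z\alpha\,\partial_z(4F\zeta+\gamma\delta).
$$

The variable $\alpha$ appears linearly. The $3\times3$ determinant is consequently $k^4$ times the quadratic form in $(\zeta,\delta)$ evaluated at $(-\gamma,4F)$. That value is

$$
2\gamma\big[(8F\xi+3B\gamma)\omega^2-F(8f-\gamma)k^2\big].
$$

Returning from $\alpha=\dot\beta$ to $g_{tz}=\partial_z\beta$ multiplies the determinant by $\omega^2/k^2$. The product of the three helicity blocks is (4.1). Its degree is 18, as required for nine second-order equations.
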